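# When is the apartness topology of a domain the Scott topology?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Working constructively, de Jong proved that the Bridges–Vîţă apartness topology of a continuous dcpo is its Scott topology if there is a basis on which the order or the way-below relation is ¬¬-stable. We replace this hypothesis by a necessary and sufficient condition. We also identify the apartness topology of every continuous dcpo: it is induced by the Scott topology of a canonical reflection. Our condition is strictly weaker than de Jong's, and we determine the logical strength of the gap. We characterize the domains whose function spaces inherit the coincidence. Finally, we prove a converse to de Jong's theorem on sharp elements and refute his conjecture on partial Dedekind reals.

## 1. Introduction

We work in intuitionistic set theory with powersets. We use neither excluded middle nor choice unless stated. A *domain* is a continuous dcpo. A *bc-domain* is a domain with a least element in which every bounded subset has a supremum. A proposition $p$ is *stable* if $\neg\neg p\to p$.

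Points $x,y$ of a domain $D$ are *intrinsically apart*, written $x\mathrel{\#}y$, if some Scott open contains one of them and not the other. For $A\subseteq D$, let $-A$ be the Scott interior of $\{x:\forall a\in A\ x\mathrel{\#}a\}$. The sets $-A$ are called *nearly open*. Their unions form the *apartness topology* of Bridges and Vîţă [3]. It is contained in the Scott topology, and classically the two are equal.

An element $z\in D$ is

- *sharp* if $a\ll b$ implies $a\ll z$ or $\neg(b\sqsubseteq z)$;
- *tight* if $\neg\neg(x\sqsubseteq z)$ implies $x\sqsubseteq z$;
- *cotransitive* if $x\mathrel{\#}y$ implies $x\mathrel{\#}z$ or $y\mathrel{\#}z$.

By Lemma 2.1 below, $z$ is tight exactly when $\neg(x\mathrel{\#}z)$ implies $x\sqsubseteq z$.

### Previous results

Call a basis of a domain *stable* if $\ll$ or $\sqsubseteq$ is stable on it, and *decidable* if $\ll$ or $\sqsubseteq$ is decidable on it. De Jong proved the following in [1]; see also the expanded version [2].

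1. If $D$ has a stable basis, its apartness and Scott topologies coincide [1, Theorem 4.8].
2. Decidable bases are preserved by products. They are also preserved by function spaces between *algebraic* domains with pointed, bounded complete codomain [1, Propositions 2.23 and 2.31].
3. Sharp elements are tight and cotransitive [1, Theorem 5.15].

For general spaces, local decomposability is sufficient for the coincidence [3]. On a domain it forces every element to be sharp, so for the domain of truth values it implies excluded middle. Later work building on [1, 2], such as [7, 8], concerns sharp elements, locales and the interval domain. I know of no stronger coincidence theorem for domains than the first result above.

### New results

We relax tightness and sharpness by one way-below step.

**Definition.** A domain is *approximately tight* if
$$\neg\neg(x\sqsubseteq y)\ \text{ and }\ y\ll z\quad\Longrightarrow\quad x\sqsubseteq z .$$
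It is *approximately sharp* if
$$a\ll b\ \text{ and }\ y\ll z\quad\Longrightarrow\quad a\ll z\ \text{ or }\ \neg(b\sqsubseteq y).$$

**Theorem A (exact criterion).** For a domain $D$ and any basis $B$ of $D$, the following are equivalent.

1. The apartness topology of $D$ is the Scott topology.
2. $D$ is approximately tight.
3. For $a,b,c\in B$, if $\neg\neg(a\ll b)$ and $b\ll c$, then $a\ll c$.

These conditions hold for all domains if and only if excluded middle holds.

**Theorem B (arbitrary domains).** For every domain $D$ there are an approximately tight domain $D^t$ and a Scott continuous, $\ll$-preserving map $\eta:D\to D^t$ with the following properties.

1. $\eta^{-1}$ is an isomorphism from the frame of Scott opens of $D^t$ onto the apartness topology of $D$.
2. Every Scott continuous, $\ll$-preserving map from $D$ to an approximately tight domain factors through $\eta$ by a unique map of the same kind.

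To compare Theorem A with de Jong's theorem we use the following *monotone Markov principle*. It restricts the strong Markov principle of [6, §5.5] to increasing sequences.

> **MM.** If $A_0\to A_1\to\cdots$ are propositions and $\neg\neg\exists n\,A_n$, then $\exists n\,\neg\neg A_n$.

**Theorem C (the improvement is strict).**

1. There is an explicit approximately tight domain that has a stable basis if and only if MM holds. MM implies the limited principle of omniscience (LPO).
2. Assuming dependent choice, MM is equivalent to the statement that every approximately tight domain has a stable basis.
3. In the effective topos, some countably based approximately tight domain has no stable basis.
4. An approximately tight domain has a stable basis if it is algebraic, or if every principal lower set has binary joins. The latter case includes all bc-domains.

**Theorem D (function spaces).**

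1. A domain $D$ is approximately sharp if and only if $[D\to E]$ is approximately tight for every approximately tight bc-domain $E$.
2. Approximately sharp bc-domains and Scott continuous maps form a cartesian closed category. It contains every bc-domain with a decidable basis, and the two topologies coincide on all its objects.
3. Approximately tight bc-domains are closed under function spaces if and only if weak excluded middle, $\neg p\vee\neg\neg p$, holds.

In particular, the coincidence holds at every finite type over the pointed interval domain, which is not algebraic.

**Theorem E (sharp elements).** Suppose $D$ is approximately sharp or has a sharp least element. Then an element of $D$ is sharp if and only if it is tight and cotransitive.

Section 7 settles two further questions raised in [1].

## 2. Preliminaries

Write $\Uparrow a=\{x:a\ll x\}$, $V^\circ$ for the Scott interior of $V$, and $\neg A=\{x:x\notin A\}$. For a proposition $p$, write $\{z\mid p\}$ for $\{u:u=z\wedge p\}$. Suprema involving such sets are used as in [1].

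We use the following standard facts freely. See [4], and [1, §2] for the constructive setting.

- The relation $\ll$ interpolates, and interpolants can be taken in any basis.
- $x\sqsubseteq y$ holds if every basis element $a\ll x$ satisfies $a\sqsubseteq y$.
- The sets $\Uparrow a$ are Scott open. If $z$ lies in a Scott open, so does some $y\ll z$. Hence $V^\circ=\bigcup_{y\in V}\Uparrow y$ for every upper set $V$.
- A subset $B$ is a basis exactly when, for all $y\ll z$, some $b\in B$ satisfies $y\sqsubseteq b\sqsubseteq z$.

An *abstract basis* is a set $B$ with a transitive relation $\prec$ such that every $[b]=\{a:a\prec b\}$ is directed. Here directed means inhabited, with any two members $\prec$ some common member. The *ideals*, that is, the directed lower sets, form a domain $\mathrm{Idl}(B,\prec)$ in which directed suprema are unions. Each ideal $I$ is the directed union of the $[b]$ with $b\in I$, and
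$$I\ll J\iff I\subseteq[b]\text{ for some }b\in J.$$

**Lemma 2.1.** An element $z$ is tight if and only if $\neg(x\mathrel{\#}z)$ implies $x\sqsubseteq z$ for all $x$.

*Proof.* Let $z$ be tight, $\neg(x\mathrel{\#}z)$ and $a\ll x$. If $\neg(a\sqsubseteq z)$, then $\Uparrow a$ separates $x$ from $z$. So $\neg\neg(a\sqsubseteq z)$, and hence $a\sqsubseteq z$. Thus $x\sqsubseteq z$.

Conversely, let $\neg\neg(x\sqsubseteq z)$ and put $x'=\bigsqcup(\{x\}\cup\{z\mid x\sqsubseteq z\})$. Since $x\sqsubseteq z$ implies $x'=z$, we have $\neg(x'\mathrel{\#}z)$. So $x\sqsubseteq x'\sqsubseteq z$. ∎

**Lemma 2.2.** A domain has a stable basis if and only if its tight elements form a basis. In that case it is approximately tight.

*Proof.* Let $R\in\{\ll,\sqsubseteq\}$ be stable on a basis $B$. Let $b\in B$ and $\neg\neg(x\sqsubseteq b)$. Every $a\in B$ with $a\ll x$ satisfies $\neg\neg(a\mathrel Rb)$, and hence $a\sqsubseteq b$. So $x\sqsubseteq b$. Thus $B$ consists of tight elements, and the tight elements form a basis. Conversely, $\sqsubseteq$ is stable on tight elements by definition.

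For the last claim, given $y\ll z$, take a tight $b$ with $y\sqsubseteq b\sqsubseteq z$. Then $\neg\neg(x\sqsubseteq y)$ gives $x\sqsubseteq b\sqsubseteq z$. ∎

**Lemma 2.3.** A domain with a decidable basis is approximately sharp. An approximately sharp domain is approximately tight.

*Proof.* Let $R\in\{\ll,\sqsubseteq\}$ be decidable on a basis. Given $a\ll b$ and $y\ll z$, interpolate basis elements $a\ll a'\ll b$ and $y\ll y'\ll z$. If $a'\mathrel Ry'$, then $a\ll z$. Otherwise $\neg(b\sqsubseteq y)$, because $b\sqsubseteq y$ implies $a'\ll y'$.

Now assume approximate sharpness, $\neg\neg(x\sqsubseteq y)$ and $y\ll z$. For $a\ll x$, the alternative $\neg(x\sqsubseteq y)$ is impossible, so $a\ll z$. Hence $x\sqsubseteq z$. ∎

**Lemma 2.4.** Let $(B,\prec)$ be an abstract basis.

1. If $\neg\neg(a\prec b)$ and $b\prec c$ always imply $a\prec c$, then $\mathrm{Idl}(B,\prec)$ is approximately tight.
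2. If $\prec$ is decidable, then $\mathrm{Idl}(B,\prec)$ is approximately sharp.

*Proof.* (1) Let $\neg\neg(I\subseteq J)$ and $J\ll K$. Choose $b\prec c$ in $K$ with $J\subseteq[b]$. Every $a\in I$ satisfies $\neg\neg(a\prec b)$. So $a\prec c$, and $a\in K$.

(2) Let $I\subseteq[a]$ with $a\in J$, and $K\subseteq[c]$ with $c\in L$. If $a\prec c$, then $a\in L$ and $I\ll L$. Otherwise $\neg(J\subseteq K)$. ∎

Let $\Omega$ be the set of truth values, ordered by implication. For $q\in\Omega$, put $\Omega_q=\{r\in\Omega:q\to r\}$.

**Lemma 2.5.** $\Omega_q$ is a bc-domain with a basis $\{q,\top\}$ of compact elements. It is approximately tight if and only if $q$ is stable. If it is approximately sharp, then $q\vee\neg q$.

*Proof.* $\Omega_q$ is a complete lattice with least element $q$, and its inhabited suprema are disjunctions. So $q$ and $\top$ are compact, and each $r$ equals $\bigsqcup(\{q\}\cup\{\top\mid r\})$.

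If $q$ is stable, this basis is stable and Lemma 2.2 applies. For the other two claims, note that $\top\sqsubseteq q$ is equivalent to $q$. Then apply the definitions with $y=z=q$ and $x=a=b=\top$. ∎

## 3. The apartness topology of a domain

In any domain $D$ we have
$$-A=(\neg A)^\circ .$$
Indeed, a point apart from all members of $A$ is not in $A$. Conversely, an open subset of $\neg A$ witnesses that each of its points is apart from every member of $A$. This is an instance of [3, Proposition 2.2.2].

Define
$$x\lhd z\iff\exists y\,\bigl(\neg\neg(x\sqsubseteq y)\wedge y\ll z\bigr),\qquad N(x)=\{z:x\lhd z\}.$$
The following implications are immediate:
$$x\ll z\ \Rightarrow\ x\lhd z\ \Rightarrow\ \neg\neg(x\sqsubseteq z),\tag{1}$$
$$\neg\neg(w\sqsubseteq x)\ \text{ and }\ x\lhd z\ \Rightarrow\ w\lhd z.\tag{2}$$

**Lemma 3.1.** Each $N(x)$ is nearly open. A set $U$ is open in the apartness topology if and only if $U=\bigcup_{x\in U}N(x)$.

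*Proof.* Let $A=\{y:\neg(x\sqsubseteq y)\}$. Then $\neg A=\{y:\neg\neg(x\sqsubseteq y)\}$ is an upper set, and its interior is $N(x)$. This proves the first claim and the "if" direction.

The equation is preserved by unions, so it remains to prove it for $U=(\neg A)^\circ$ with $A$ arbitrary. If $z\in U$, some $x\ll z$ lies in $U$, and $z\in N(x)$.

Conversely, let $x\in U$. Every element above $x$ lies in $U$, and hence outside $A$. Since "$y\notin A$" is stable, $\{y:\neg\neg(x\sqsubseteq y)\}\subseteq\neg A$. Taking interiors gives $N(x)\subseteq U$. ∎

### Proof of Theorem A

First we note that
$$D\text{ approximately tight}\quad\Longrightarrow\quad \lhd\ =\ \ll.\tag{3}$$
Indeed, given $\neg\neg(x\sqsubseteq y)$ and $y\ll z$, interpolate $y\ll y'\ll z$ to obtain $x\sqsubseteq y'\ll z$.

*1 ⇒ 2.* Suppose $\neg\neg(x\sqsubseteq y)$ and $y\ll z$, so that $z\in N(x)$. For $a\ll x$, the set $\Uparrow a$ is apartness open and contains $x$. By Lemma 3.1 it contains $N(x)$, so $a\ll z$. Hence $x\sqsubseteq z$.

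*2 ⇒ 1.* By (3), every $\Uparrow x$ equals $N(x)$ and so is nearly open. These sets form a base of the Scott topology.

*2 ⇒ 3.* The hypotheses give $a\lhd c$, and (3) applies.

*3 ⇒ 2.* Suppose $\neg\neg(x\sqsubseteq y)$ and $y\ll z$. Choose $b,c\in B$ with $y\ll b\ll c\ll z$. Every $a\in B$ with $a\ll x$ satisfies $\neg\neg(a\ll b)$, so $a\ll c\ll z$. Hence $x\sqsubseteq z$.

Excluded middle makes every domain approximately tight. Conversely, if every $\Omega_q$ is approximately tight, then every proposition is stable by Lemma 2.5. This is equivalent to excluded middle. ∎

**Remark.** In [1, Theorem 4.8] the coincidence is paraphrased as "a subset is Scott open if and only if it is nearly open". This must be read as "a union of nearly open sets". For inhabited $D$, the literal reading implies excluded middle. To see this, note that $U=\{x\in D:p\}$ is Scott open. If $U=(\neg A)^\circ$ and $\neg\neg p$, then $A$ is empty. So $U=D$, and $p$ holds.

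### Proof of Theorem B

*Construction.* By (1) and (2), $\lhd$ is transitive. The set $\{x:x\lhd z\}$ is inhabited by (1). Suppose $x_1,x_2\lhd z$, with witnesses $y_1,y_2\ll z$. Choose $y$ with $y_1,y_2\ll y\ll z$. Then $x_1,x_2\lhd y\lhd z$. So $(D,\lhd)$ is an abstract basis. Put
$$D^t=\mathrm{Idl}(D,\lhd),\qquad \eta(z)=\{x:x\lhd z\}.$$

If $\neg\neg(a\lhd b)$ and $b\lhd c$, then $a\lhd c$ by (1) and (2). So $D^t$ is approximately tight by Lemma 2.4.

The map $\eta$ is Scott continuous, because $x\in\eta(z)$ means $z\in N(x)$ and $N(x)$ is Scott open. If $y\ll z$, then $y\in\eta(z)$, so $\eta(y)\ll\eta(z)$.

*Part 1.* The set $O_x=\{I:x\in I\}$ is Scott open in $D^t$, and $\eta^{-1}(O_x)=N(x)$. Each ideal $I$ is the directed union of the $\eta(x)$ with $x\in I$. So every Scott open $V\subseteq D^t$ satisfies
$$V=\bigcup_{x\in\eta^{-1}(V)}O_x.$$
It follows that the frame homomorphism $\eta^{-1}$ is injective and that its image consists of the unions of sets $N(x)$. By Lemma 3.1, this image is the apartness topology.

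*Part 2.* Let $f:D\to E$ be Scott continuous and $\ll$-preserving, with $E$ approximately tight. Then $f$ preserves $\lhd$, so by (3),
$$x\lhd z\ \Rightarrow\ f(x)\ll f(z).$$
Hence $f[I]$ is directed for every ideal $I$, and $\hat f(I)=\bigsqcup f[I]$ defines a Scott continuous map.

We have $\hat f(\eta z)\sqsubseteq f(z)$ by the displayed implication. The reverse inequality holds because $\eta(z)$ contains every $x\ll z$. So $\hat f\eta=f$.

If $I\ll J$, choose $x\lhd y$ in $J$ with $I\subseteq\eta(x)$. Then $\hat f(I)\sqsubseteq f(x)\ll f(y)\sqsubseteq\hat f(J)$. So $\hat f$ preserves $\ll$. It is unique because every ideal is a directed union of values of $\eta$. ∎

## 4. Proof of Theorem C

### A family of domains

Let $T$ be a set with stable equality. Let $(U_i)_{i\in T}$ be a family of upper subsets of $\mathbb Q$, each with stable membership. On the disjoint union $T\sqcup\mathbb Q$, define, for $i,j\in T$ and $s,t\in\mathbb Q$,
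$$i\prec j\iff i=j,\qquad s\prec t\iff s<t,\qquad i\prec t\iff\exists q\in U_i\ (q<t),$$
and let $s\prec i$ be false.

This relation is transitive. We have $[i]=\{i\}$. Each $[t]$ is inhabited, and each of its members is $\prec$ some rational $s<t$, so $[t]$ is directed. Thus we have an abstract basis. Let $W$ be its ideal completion.

**Lemma 4.1.** $W$ is approximately tight.

*Proof.* We apply Lemma 2.4. Suppose $\neg\neg(a\prec b)$ and $b\prec c$. Unless $a\in T$ and $b\in\mathbb Q$, the proposition $a\prec b$ is stable, and transitivity gives $a\prec c$.

In the remaining case, $c$ is a rational greater than $b$. Since $U_a$ is an upper set, $\neg\neg(b\in U_a)$. So $b\in U_a$, and $a\prec c$. ∎

**Lemma 4.2.** Suppose $W$ has a stable basis. Then there is a lower set $L\subseteq\mathbb Q$ such that $-1\in L$, $1\notin L$, every member of $L$ is less than another member, and
$$\text{for every }i\in T,\text{ the proposition “}U_i\cap L\text{ is inhabited” is stable.}\tag{4}$$

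*Proof.* Since $[0]\ll[1]$, Lemma 2.2 gives a tight ideal $Z$ with $[0]\subseteq Z\subseteq[1]$. Put $L=Z\cap\mathbb Q$. The properties other than (4) follow because $Z$ is an ideal and only rationals lie above rationals.

If $i\in Z$, directedness applied to $i$ and $-1$ gives $t\in L$ with $i\prec t$. So $U_i\cap L$ is inhabited. Conversely, if $q\in U_i\cap L$, choose $t\in L$ with $q<t$. Then $i\prec t$, so $i\in Z$.

Thus $U_i\cap L$ is inhabited exactly when $[i]\subseteq Z$. This is stable because $Z$ is tight. ∎

### Part 1

Let $T$ be the set of all upper subsets of $\mathbb Q$ with stable membership, and let $U_i=i$. Equality on $T$ is stable. The resulting $W$ is approximately tight by Lemma 4.1.

Suppose $W$ has a stable basis, and take $L$ from Lemma 4.2. Let $(A_n)$ be increasing with $\neg\neg\exists n\,A_n$. Define
$$U=\bigl\{q\in\mathbb Q:\neg\neg\exists n\,(A_n\wedge q+2^{-n}\notin L)\bigr\}.$$
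This is an upper set with stable membership, so $U\in T$.

Suppose $U\cap L$ is empty and $A_n$ holds. Then $q\in L$ implies $\neg\neg(q+2^{-n}\in L)$. Starting at $-1$ and applying this $2^{n+1}$ times gives $\neg\neg(1\in L)$, which is false. So emptiness of $U\cap L$ implies $\neg\exists n\,A_n$, and therefore $U\cap L$ is not empty.

By (4), there is some $q\in U\cap L$. Choose $m$ with $q+2^{-m}\in L$. If $A_n$ holds and $q+2^{-n}\notin L$, then $n<m$, so $A_m$ holds. Since $q\in U$, we obtain $\neg\neg A_m$. This proves MM.

Conversely, assume MM. The proposition $i\prec t$ is equivalent to $\exists n\,(t-2^{-n}\in U_i)$. This is an increasing disjunction of stable propositions, so it is stable by MM. Hence $\prec$ is stable, every $[b]$ is tight, and $W$ has a stable basis.

Finally we derive LPO from MM. For a binary sequence $\alpha$, put
$$A_n\ :\iff\ \bigl((\exists k\ \alpha_k=1)\to\exists k\le n\ \alpha_k=1\bigr).$$
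These propositions are stable and increasing. Both $\exists k\,\alpha_k=1$ and its negation imply $\exists n\,A_n$, so $\neg\neg\exists n\,A_n$. By MM, some $A_n$ holds. Inspecting $\alpha_0,\dots,\alpha_n$ now decides whether $\exists k\,\alpha_k=1$.

### Part 2

One direction follows from Part 1. For the other, assume MM and dependent choice, and let $y\ll z$ in an approximately tight domain. By interpolation and dependent choice there is a sequence
$$y=y_0\ll y_1\ll\cdots,\qquad y_n\ll z\text{ for all }n.$$
Its supremum $w$ satisfies $y\sqsubseteq w\sqsubseteq z$. By Lemma 2.2 it suffices to show that $w$ is tight.

Let $\neg\neg(x\sqsubseteq w)$ and $a\ll x$. Then $\neg\neg\exists n\,(a\sqsubseteq y_n)$. MM gives an $n$ with $\neg\neg(a\sqsubseteq y_n)$. Approximate tightness gives $a\sqsubseteq y_{n+1}\sqsubseteq w$. Hence $x\sqsubseteq w$.

### Part 3

The effective topos validates the following form of extended Church's thesis (see [9]).

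> If $\forall e\in\mathbb N\,(\neg\neg P(e)\to\exists n\in\mathbb N\,R(e,n))$, there is a partial computable $\psi$ such that, whenever $\neg\neg P(e)$, the value $\psi(e)$ is defined and $R(e,\psi(e))$ holds.

It holds because a realizable negation is realized by every number. So a realizer of the hypothesis, applied to $e$ and $0$, computes the witness.

Identify $\mathbb Q$ computably with $\mathbb N$, and let $\varphi_e$ be the $e$-th partial computable function. Take $T=\mathbb N$ and
$$U_e=\{q\in\mathbb Q:\forall r\in\mathbb Q\ (\varphi_e(0)=r\to r\le q)\}.$$
These are upper sets with stable membership. If $\varphi_e(0)$ diverges, then $U_e=\mathbb Q$. If $\varphi_e(0)=r$, then $U_e=\{q:q\ge r\}$. The domain $W$ is countably based, and it is approximately tight by Lemma 4.1.

Suppose $W$ has a stable basis, and take $L$ from Lemma 4.2. By (4) and extended Church's thesis, there is a partial computable $\psi$ such that
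$$U_e\cap L\text{ inhabited}\ \Longrightarrow\ \psi(e)\text{ is defined},\ \ \psi(e)\in L,\ \ \exists q\in U_e\,(q<\psi(e)).\tag{5}$$

We diagonalize, following the idea behind the fact that creative sets are not semirecursive [5]. By the double recursion theorem there are indices $e_0,e_1$ such that program $e_k$ behaves as follows on input $0$.

1. It computes $t_0=\psi(e_0)$ and $t_1=\psi(e_1)$.
2. It sets $m=0$ if $t_0\le t_1$, and $m=1$ otherwise.
3. It outputs $t_m$ if $k=m$, and diverges otherwise.

Suppose both $t_0$ and $t_1$ are defined. Then $U_{e_{1-m}}=\mathbb Q$, so $t_{1-m}\in L$ by (5). Hence $t_m\in L$. The set $U_{e_m}=\{q:q\ge t_m\}$ therefore meets $L$. By (5) it contains a rational less than $t_m$, which is absurd.

So $t_0$ and $t_1$ are not both defined. Then both programs diverge, and $U_{e_0}=U_{e_1}=\mathbb Q$. By (5), both values are defined after all. This contradiction shows that $W$ has no stable basis.

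### Part 4

In an approximately tight domain every compact element $c$ is tight: take $y=z=c$ in the definition. This settles the algebraic case.

Now suppose that principal lower sets have binary joins. Given $y\ll z$, put
$$S=\{x:\neg\neg(x\sqsubseteq y)\}.$$
This set contains $y$, and approximate tightness gives $S\subseteq{\downarrow}z$. If $x_1,x_2\sqsubseteq y$, their join in ${\downarrow}z$ is below $y$. Since $\neg\neg$ preserves conjunctions, $S$ is closed under these joins. So $S$ is directed, and $w=\bigsqcup S$ satisfies $y\sqsubseteq w\sqsubseteq z$.

Let $\neg\neg(x\sqsubseteq w)$ and $a\ll x$. Then $\neg\neg\exists s\in S\,(a\sqsubseteq s)$, so $\neg\neg(a\sqsubseteq y)$. Thus $a\in S$, and $a\sqsubseteq w$. Hence $x\sqsubseteq w$. So $w$ is tight, and Lemma 2.2 applies. ∎

## 5. Function spaces

Let $D$ be a domain and $E$ a bc-domain. The dcpo $[D\to E]$ of Scott continuous maps is pointed and bounded complete, with pointwise suprema. We first check that the usual step-function argument [4] is constructive.

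Call a finite list $\sigma=((a_i,e_i))_{i<n}$ in $D\times E$ *$f$-admissible* if $e_i\ll f(a_i)$ for all $i$. For such a list put
$$s_\sigma(x)=\bigsqcup\{e_i:a_i\ll x\}.$$
The set on the right is bounded by $f(x)$. The map $s_\sigma$ is Scott continuous because each $\Uparrow a_i$ is Scott open. Since $f^{-1}(\Uparrow e)$ is Scott open, we also have
$$e\ll f(a)\ \Longrightarrow\ e\ll f(a')\text{ for some }a'\ll a.\tag{6}$$

**Lemma 5.1.** $[D\to E]$ is a bc-domain, and $g\ll f$ if and only if $g\sqsubseteq s_\sigma$ for some $f$-admissible $\sigma$.

*Proof.* Let $\sigma$ be $f$-admissible and $f\sqsubseteq\bigsqcup F$, with $F$ directed. Some $h\in F$ satisfies $e_i\sqsubseteq h(a_i)$ for all $i$. Then $s_\sigma\sqsubseteq h$. So $s_\sigma\ll f$.

The maps $s_\sigma$ form a directed set, using the empty list and concatenation. If $e\ll f(x)$, then (6) gives an admissible one-element list $\sigma$ with $s_\sigma(x)=e$. So their supremum is $f$, and both claims follow. ∎

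The next lemma is the key use of approximate sharpness. Its proof makes only finitely many choices, which needs no choice axiom.

**Lemma 5.2.** If $D$ is approximately sharp, $g\ll h$ in $[D\to E]$, and $y\ll z$ in $D$, then $g(y)\ll h(z)$.

*Proof.* Choose an $h$-admissible $\sigma=((a_i,e_i))_{i<n}$ with $g\sqsubseteq s_\sigma$. By (6), choose $a_i'\ll a_i$ with $e_i\ll h(a_i')$. Approximate sharpness gives a decidable set $J\subseteq\{0,\dots,n-1\}$ such that
$$i\in J\Rightarrow a_i'\ll z,\qquad i\notin J\Rightarrow\neg(a_i\sqsubseteq y).$$
For $i\in J$ we have $e_i\ll h(z)$. Since $J$ is finite, these $e_i$ have an upper bound $e\ll h(z)$. Every $i$ with $a_i\ll y$ belongs to $J$. Hence $g(y)\sqsubseteq s_\sigma(y)\sqsubseteq e\ll h(z)$. ∎

### Proof of Theorem D

*Part 1.* Let $D$ be approximately sharp and $E$ approximately tight. Suppose $\neg\neg(f\sqsubseteq g)$ and $g\ll h$. For $y\ll z$ we have $\neg\neg(f(y)\sqsubseteq g(y))$, and $g(y)\ll h(z)$ by Lemma 5.2. So $f(y)\sqsubseteq h(z)$. Taking the supremum over $y\ll z$ gives $f(z)\sqsubseteq h(z)$. Thus $[D\to E]$ is approximately tight.

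For the converse, let $a\ll b$ and $y\ll z$ in $D$. Put $q=\neg(b\sqsubseteq y)$ and $E=\Omega_q$. By Lemma 2.5, $E$ is an approximately tight bc-domain. For $u\in D$, define a Scott continuous map $\chi_u:D\to E$ by
$$\chi_u(x)=q\vee(u\ll x).$$
Since $\chi_a(b)=\top$ is compact, the list $((b,\top))$ is $\chi_a$-admissible. Its step function is $\chi_b$, so $\chi_b\ll\chi_a$.

Both $b\sqsubseteq y$ and its negation $q$ imply $\chi_y\sqsubseteq\chi_b$. So $\neg\neg(\chi_y\sqsubseteq\chi_b)$. Approximate tightness of $[D\to E]$ gives $\chi_y\sqsubseteq\chi_a$. Evaluating at $z$ yields $q\vee(a\ll z)$, as required.

*Part 2.* In finite products, $\sqsubseteq$, $\ll$ and suprema are componentwise. So approximately sharp bc-domains are closed under finite products.

Let $D,E$ be approximately sharp bc-domains, and let $f\ll f'$ and $g\ll h$ in $[D\to E]$. Choose an $f'$-admissible $\sigma=((a_i,e_i))_{i<n}$ with $f\sqsubseteq s_\sigma$. Choose $a_i'\ll a_i$ with $e_i\ll f'(a_i')$. By Lemma 5.2, $g(a_i')\ll h(a_i)$. Approximate sharpness of $E$ gives, for each $i$,
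$$e_i\ll h(a_i)\quad\text{or}\quad\neg\bigl(f'(a_i')\sqsubseteq g(a_i')\bigr).$$
As there are finitely many indices, either the first alternative holds for all $i$ or the second holds for some $i$. In the first case $\sigma$ is $h$-admissible, so $f\ll h$. In the second case $\neg(f'\sqsubseteq g)$.

Thus $[D\to E]$ is approximately sharp. Our category is therefore a full subcategory of the category of dcpos that is closed under finite products and exponentials. The remaining claims follow from Lemma 2.3 and Theorem A.

*Part 3.* Assume weak excluded middle, and let $a\ll b$ and $y\ll z$ in an approximately tight domain. Either $\neg(b\sqsubseteq y)$ or $\neg\neg(b\sqsubseteq y)$. In the second case $a\ll b\sqsubseteq z$. So the domain is approximately sharp, and Part 1 gives closure under function spaces.

Conversely, assume closure. Each $\Omega_{\neg p}$ is an approximately tight bc-domain, so it is approximately sharp by Part 1. Lemma 2.5 gives $\neg p\vee\neg\neg p$. ∎

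**Example.** Order the rational intervals $(p,q)$, $p<q$, by
$$(p,q)\prec(r,s)\iff p<r<s<q.$$
Their ideal completion is the domain $\mathcal R$ of *partial Dedekind reals*. Adjoining the whole line as a basis element $\bot$, with $\bot\prec b$ for all $b$ including $\bot$, gives the pointed interval domain $\mathcal R_\bot$.

This domain is approximately sharp by Lemma 2.4. It is bounded complete: the supremum of a bounded family of ideals consists of the basis elements that contain a finite intersection of members of those ideals. By Theorem D, the two topologies coincide on every domain built from $\mathcal R_\bot$ by finite products and function spaces.

## 6. Proof of Theorem E

Sharp elements are tight and cotransitive by [1, Theorem 5.15] and Lemma 2.1.

Conversely, let $z$ be tight and cotransitive, and let $a\ll b$. Interpolate $a\ll c\ll b$. We first claim that
$$a\ll z,\qquad\text{or}\qquad\text{there is }w\sqsubseteq z\text{ with }\neg(c\sqsubseteq w).$$
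If the least element is sharp, apply its sharpness to $a\ll c$. If $D$ is approximately sharp, apply that property to $a\ll c$ and any $w\ll z$.

In the first case of the claim we are done. In the second, form the directed suprema
$$x=\bigsqcup\bigl(\{b\}\cup\{z\mid b\sqsubseteq z\}\bigr),\qquad y=\bigsqcup\bigl(\{w\}\cup\{z\mid\neg(c\sqsubseteq z)\}\bigr).$$
We have $c\ll x$. No member of the set defining $y$ is above $c$, so $\neg(c\ll y)$. Thus $\Uparrow c$ witnesses $x\mathrel{\#}y$. Cotransitivity leaves two cases.

- If $x\mathrel{\#}z$, then $\neg(b\sqsubseteq z)$, because $b\sqsubseteq z$ implies $x=z$.
- If $y\mathrel{\#}z$, then $\neg\neg(c\sqsubseteq z)$, because $\neg(c\sqsubseteq z)$ implies $y=z$. Tightness gives $c\sqsubseteq z$, so $a\ll z$.

Hence $z$ is sharp. ∎

## 7. Two further questions from [1]

### Partial Dedekind reals

An element $x$ of a domain is *strongly maximal* if, whenever $u\ll v$, either $u\ll x$ or $v$ and $x$ have disjoint Scott open neighbourhoods. Such elements are sharp and maximal [1, §6]. By [1, Theorem 7.15], the strongly maximal elements of $\mathcal R$ are exactly the ideals $L\times U$, where $(L,U)$ is a Dedekind real.

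After [1, Proposition 7.16], de Jong conjectures that the sharp maximal elements of $\mathcal R$ coincide with the strongly maximal ones only if a constructive taboo holds. The conjecture is false.

**Proposition 7.1.** Every sharp element of $\mathcal R$ lies below a strongly maximal element. Hence an element of $\mathcal R$ is strongly maximal if and only if it is sharp and maximal.

*Proof.* Let $I$ be sharp, and fix $(p_0,q_0)\in I$. Put
$$L=\{p:\exists q\ (p,q)\in I\},\qquad U=\{q:\exists s<q\ \ s\notin L\}.$$
Since $I$ is an ideal, $L$ is an inhabited rounded lower set. If $(u,v)\in I$, then $v\notin L$, because $(u,v)$ and $(v,v')$ have no common refinement. So $U$ is an inhabited rounded upper set. Every member of $L$ is less than every member of $U$.

To prove locatedness, let $p<q$. Choose rationals $r$ and $s$ with $p<r<q$ and $s>\max(r,q_0)$. Then $(p,s+1)\prec(r,s)$, so sharpness gives
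$$[(p,s+1)]\ll I\qquad\text{or}\qquad\neg\bigl([(r,s)]\subseteq I\bigr).$$

In the first case $(p,s+1)\in I$, because $[b]\ll I$ is equivalent to $b\in I$ in $\mathcal R$ [1, Lemma 7.13]. So $p\in L$.

In the second case $r\notin L$. Indeed, if $(r,r')\in I$, then a common refinement $(u,v)\in I$ of $(r,r')$ and $(p_0,q_0)$ satisfies $r<u<v<q_0<s$. This gives $(r,s)\in I$, and hence $[(r,s)]\subseteq I$. So $r\notin L$, and $q\in U$.

Thus $(L,U)$ is a Dedekind real. If $(p,q)\in I$, then $p\in L$, and a refinement $(u,v)\in I$ satisfies $v<q$ and $v\notin L$. So $I\subseteq L\times U$. If $I$ is also maximal, then $I=L\times U$. ∎

### Strict order and apartness

In [1, Definition 5.3], $x\sqsubset y$ means that $x\sqsubseteq y$ and that, for all $z\sqsupseteq y$ and all propositions $P$, the equation $z=\bigsqcup(\{x\}\cup\{z\mid P\})$ implies $P$. De Jong suggests, without a counterexample, that this is weaker than apartness. The next result confirms it.

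**Proposition 7.2.** The implication $x\sqsubset y\Rightarrow x\mathrel{\#}y$ holds throughout $\mathcal P(\{0,1\})$ if and only if excluded middle holds.

*Proof.* Taking $z=y$ and $P$ false shows that $x\sqsubset y$ implies $x\ne y$. Classically this gives $x\mathrel{\#}y$.

Conversely, for a proposition $p$, put $x=\{0\mid p\}$ and $y=\{0\}\cup\{1\mid p\}$. Suppose $z\supseteq y$ and $z=x\cup\{i\in z:P\}$. Since $0\in z$, either $P$ or $p$ holds. If $p$ holds, then $1\in z\setminus x$, so $P$ holds again. Hence $x\sqsubset y$.

Suppose $x\mathrel{\#}y$. Since $x\subseteq y$, some Scott open $V$ contains $y$ but not $x$. Now $y$ is the directed union of $\{\{0\}\}\cup\{\{0,1\}\mid p\}$, so either $p$ holds or $\{0\}\in V$. In the second case $\neg p$, because $p$ implies $x=\{0\}$. ∎
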